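\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\vskip8pt\noindent{\bf Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Fractional Cauchy problems from Hamiltonian dynamics]{\bf Distributed-order fractional Cauchy problems from Hamiltonian dynamics}
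\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive fractional and distributed-order Cauchy problems on bounded domains from deterministic mechanics. A particle follows the geodesics of a surface of curvature $-1$, made of a $\Z^d$-periodic backbone and independent random dead-end pores. In a frozen medium, with absorption outside a large domain, its law is described uniformly in time by a Cauchy problem with memory. For $d\ge3$ this needs no condition on the sizes of the pores. In every dimension it holds under a variance condition, which covers all periodic media and makes the memory kernel explicit. The kernels that arise in the limit are exactly the completely monotone ones. In particular, every distributed-order derivative arises, from a medium with compact pores.
\end{abstract}

\maketitle

\section{Introduction}

This paper obtains fractional and distributed-order Cauchy problems on bounded domains as the macroscopic laws of a Hamiltonian flow. In these problems the time derivative in $\partial_tu=Lu$ is replaced by a Caputo derivative of order $0<\beta<1$, or by a mixture $\D^{(\nu)}$ of such derivatives. Meerschaert, Nane and Vellaisamy \cite{MNV} solved $\D^{(\nu)}u=Lu$ with Dirichlet boundary conditions, and represented the solution by a killed diffusion whose clock $E_t$ is the inverse of a subordinator. General memory kernels are treated in \cite{Chen,Koch,Toaldo}. The standard justification of these equations is a continuous time random walk \cite{MSu,MSt}, in which independent heavy-tailed waiting times are put in by hand. Their physical motivation was different. Nigmatullin \cite{Nig} proposed the fractional equation for media with dead ends, and Zaslavsky \cite{Zas} proposed it for Hamiltonian chaos. This raises three questions. Do the equations follow from Hamilton's equations in a fixed medium? How does the medium determine the kernel? Which kernels occur?

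When the microscopic motion is already random, the limit process of the fractional equation has been derived for trap models \cite{BAC,Mourrat}, random conductances \cite{BC} and diffusion in cellular flows \cite{HIKNP}. For deterministic motion, limits of this type are known for Birkhoff integrals of centered observables over periodic geodesic flows and Lorentz gases \cite{PT,Phal,Thomine}. The closest result is due to Lenci, P\`ene and Zhang \cite{LPZ}, who obtain every single order $\beta\in(0,1)$ for a billiard with finitely many infinite cusps of width proportional to $x^{-\beta}$. These deterministic theorems rely on a return map with regularly varying return times. They do not cover frozen disorder or mixtures of orders.

Here we answer the three questions for the classical model of Hamiltonian chaos, free motion on a surface of constant negative curvature. The surface is a periodic backbone with a random dead end, or pore, in each cell. Theorem \ref{cauchy} shows that the particle, absorbed outside a large domain, obeys a Cauchy problem with memory, with an error that is small uniformly in time. No scaling of the kernel is assumed. For $d\ge3$ there is no hypothesis on the sizes or shapes of the pores. Under a variance condition, which is automatic in periodic media, the result holds for all $d$ and the symbol of the time derivative is the mean admittance of one pore. Theorem \ref{realize} constructs a medium with compact pores for every distributed-order derivative. Theorem \ref{classify} shows that the limiting symbols are exactly the complete Bernstein functions.

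The proofs use no symbolic dynamics. We couple the geodesic to a Brownian motion on the surface, an idea used for other purposes by Sullivan \cite{Sul} and in \cite{EFL,LeJan}. We need a form of the coupling whose error depends only on the time spent in the backbone, because the total time can be exponentially large in the distance travelled. The position of the Brownian motion is then handled by the corrector method of \cite{DFGW,KV}, and its clock by a resolvent estimate. The paper ends with related literature and open questions.

\section{Geodesics in a medium with dead ends}\label{sec2}

All surfaces are connected and oriented, with curvature $-1$. Area is denoted by $|\cdot|$, and Brownian motion has the Laplace--Beltrami operator $\Delta$ as its generator. Fix a compact surface $K$ bounded by $2d+1$ closed geodesics of length $1$. Glue copies $K_z$, $z\in\Z^d$, periodically along the edges of the lattice. The result is the {\em backbone}. Each $K_z$ has one free boundary curve $c_z$.

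A {\em pore} is a complete surface $P$ bounded by one closed geodesic of length $1$, with a marked point to fix the gluing, in which Brownian motion hits $\partial P$ almost surely. Equivalently, there are compactly supported Lipschitz functions with
\begin{equation}\label{cutoff}
0\le\zeta_n\le1,\qquad \zeta_n=1\text{ on }\partial P,\qquad \zeta_n\to1,\qquad \int_P|\nabla\zeta_n|^2\to0 .
\end{equation}
A pore may be compact, or it may have infinite area and genus. Attach i.i.d.\ pores $P_z$ to the curves $c_z$. To avoid questions of measurability, we let them take countably many shapes. The resulting complete surface $M$ is the {\em medium}. It is periodic if there is only one shape.

By the collar lemma \cite[Chapter 4]{Buser}, every $P_z$ contains a collar $P_z^0$ of its boundary, of fixed width, with metric $d\rho^2+\cosh^2\!\rho\,d\alpha^2$, $\alpha\in\mathbb R/\Z$. Hence the constants in elliptic estimates near the backbone do not depend on the pores.

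The macroscopic position is a fixed smooth map $X:M\to\rd$ that commutes with lattice translations on the backbone, and equals $z$ on $P_z$ and near $c_z$. The particle moves along a unit speed geodesic $\gamma$, that is, by the flow of the Hamiltonian $|p|^2/2$ on $T^*M$. Unless stated otherwise, its initial state has the normalized Liouville distribution over $K_0$. The expectation $\E$ includes the medium, and $\E^M$ is the expectation for a frozen medium.

Let $B_t$ be Brownian motion on $M$, started uniformly in $K_0$. Its filtration $\cF_t$ includes the medium. Let $\varphi=1/|K|$ on the backbone and $\varphi=0$ elsewhere, and put
\[
A_t=\int_0^t\varphi(B_r)\,dr,\qquad \tau_l=\inf\{t:A_t>l\},\qquad Z(l)=X(B_{\tau_l}).
\]
The set $\cT$ of times at which $B$ is in the backbone is closed and unbounded. Define $\sigma_0=0$ and $\sigma_{k+1}=\inf\{t\in\cT:t\ge\sigma_k+1\}$. The variables $A_{\sigma_k+1}-A_{\sigma_k}$ are bounded, and their conditional means are at least some $c>0$. By the strong law for martingales,
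\begin{equation}\label{count}
\liminf_{k\to\infty}A_{\sigma_k}/k\ge c\quad\text{a.s.}
\end{equation}
In particular $\tau_l<\infty$. While $A$ is constant, $B$ stays in one closed pore. Therefore $Z$ is continuous and $X(B_t)=Z(A_t)$.

\begin{lemma}\label{coupling}
The geodesic $\gamma$ can be coupled to $B$ so that, almost surely, there are a constant $C_0$ and a nondecreasing function $\Lambda$ with
\begin{align}
|X(\gamma_r)-Z(\Lambda(r))|&\le C_0\log(2+\Lambda(r)),&&r\ge0,\label{c1}\\
\dist\big(Z(l),X(\gamma[0,r])\big)&\le C_0\log(2+l),&&0\le l\le\Lambda(r),\label{c2}
\end{align}
and, for every $\delta\in(0,1)$ and all large $r$,
\begin{equation}\label{c3}
A_{(1-\delta)r}\le\Lambda(r)\le A_{(1+\delta)r}.
\end{equation}
\end{lemma}

\begin{proof}
Lift $B$ and $X$ to the hyperbolic plane, and put $\rho_t=\dist(B_0,B_t)$. It is classical that $\rho_t/t\to1$, and that $B_t$ converges to a boundary point $B_\infty$ whose direction from $B_0$ is uniform. Let $\gamma$ be the ray from $B_0$ to $B_\infty$. Its projection to $M$ has the required law. Put $q_t=\dist(B_t,\gamma_{\rho_t})$.

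For a finite stopping time $\sigma$, let $\alpha$ and $\alpha'$ be the angles of the triangle $B_0B_\sigma B_\infty$ at $B_\sigma$ and $B_0$. Since the third vertex is ideal, $\tan(\alpha/2)\tan(\alpha'/2)=e^{-\rho_\sigma}$. Hence
\[
\sinh(q_\sigma/2)=\sinh\rho_\sigma\,\sin(\alpha'/2)\le\tfrac12\cot(\alpha/2).
\]
By the strong Markov property $\alpha$ is uniform on $[0,\pi]$, so $\PP(q_\sigma>y)\le Ce^{-y/2}$. The diameter of $B[\sigma,\sigma+1]$ has an exponential tail as well. The intervals $[\sigma_k,\sigma_k+1]$ cover $\cT$. The Borel--Cantelli lemma and \eqref{count} therefore give a random constant $C_1$ with
\begin{equation}\label{q}
q_t\le C_1\log(2+A_t),\qquad t\in\cT .
\end{equation}

Define $t(r)=\inf\{t\in\cT:\rho_t\ge r\}$ and $\Lambda(r)=A_{t(r)}$. If $r=0$, or if $t(r)$ is a limit of smaller points of $\cT$, then $\rho_{t(r)}=r$. In that case \eqref{c1} follows from \eqref{q}, since $X$ is Lipschitz. Otherwise $t(r)$ is the right end of a gap $(t',t(r))$ of $\cT$, and $\rho_{t'}<r\le\rho_{t(r)}$. During the gap $B$ stays in one component $V$ of the lift of a pore. This component is bounded by complete geodesics, so it is convex, and $\dist(\cdot,V)$ is convex along $\gamma$. Hence $\dist(\gamma_r,V)\le\max(q_{t'},q_{t(r)})$. Since $X$ is constant on $\bar V$ and $A_{t'}=\Lambda(r)$, we get \eqref{c1} again.

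For $l\le\Lambda(r)$, let $t$ be the first time at which $A_t=l$. Then $t\in\cT$ and $t\le t(r)$. If $t=t(r)$, then \eqref{c2} follows from \eqref{c1}. If $t<t(r)$, then $\rho_t<r$, and \eqref{c2} follows from \eqref{q}. Finally, let $r$ be large. Since $\rho_t/t\to1$, we have $t(r)\ge(1-\delta)r$, and $\cT$ has no point in $[(1+\delta)r,t(r))$. This gives \eqref{c3}.
\end{proof}

\section{Memory kernels}\label{sec3}

A nonzero Bernstein function has the form $\Psi(s)=bs+s\int_0^\infty e^{-st}k(t)\,dt$, with $b\ge0$ and a nonincreasing kernel $k\ge0$. It is the symbol of
\[
\Psi(\partial_t)v=b\,\partial_tv+\partial_t\int_0^tk(t-r)\big(v(r)-v(0)\big)\,dr .
\]
It is called {\em complete} if $k$ is completely monotone. By \cite[Chapters 6 and 7]{SSV}, a nonzero function $\Psi\ge0$ on $(0,\infty)$ is a complete Bernstein function if and only if one of the following holds: $1/\Psi$ is a Stieltjes function; $\Psi$ extends analytically to $\mathbb C\setminus(-\infty,0]$ and maps the upper half-plane into its closure; or
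\begin{equation}\label{cbf}
\Psi(s)=\Psi(0+)+bs+\int_{(0,\infty)}\frac{s}{s+y}\,\sigma(dy)
\end{equation}
for a measure $\sigma$. Together with $0$, these functions are closed under mixtures and pointwise limits. For a nonzero finite measure $\nu$ on $(0,1)$, the distributed-order derivative $\D^{(\nu)}=\int\partial_t^\beta\,\nu(d\beta)$ has the complete symbol $\int s^\beta\,\nu(d\beta)$.

Let $W$ be the subordinator with Laplace exponent $\Psi$, sent to $\infty$ at rate $\Psi(0+)$, and let $E_t=\inf\{l:W_l>t\}$. The potential measure $U$ of $W$ has Laplace transform $1/\Psi$, and $\E E_t=U[0,t]$. If $\Psi$ is complete, $U$ has no atom in $(0,\infty)$.

Let $Y$ be an independent Brownian motion in $\rd$, started at $0$, with a nondegenerate generator $L=\sum a_{ij}\partial_i\partial_j$. Throughout, $D\subset\rd$ is a bounded domain with the exterior cone condition, $T_D$ is the semigroup of $Y$ killed outside $D$, and $f\in C(\bar D)$ vanishes on $\partial D$. By the solution of
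\begin{equation}\label{problem}
\Psi(\partial_t)v=Lv\ \text{ in }D,\qquad v=0\ \text{ on }\partial D,\qquad v(0,\cdot)=f,
\end{equation}
we mean $v(t,x)=\E[T_D(E_t)f(x)]$. Its Laplace transform in $t$ solves $\Psi(s)(\tilde v-f/s)=L\tilde v$. For distributed-order derivatives this is the solution formula of \cite{MNV}.

We now attach a symbol to a pore $P$. Let $k_s(p)=\E_p[e^{-sT}]$, where $T$ is the hitting time of $\partial P$. The {\em admittance} of a cell with this pore is
\[
\kappa(s)=s|K|+s\int_Pk_s .
\]

\begin{lemma}\label{admit}
The admittance is a complete Bernstein function with $\kappa(0+)=0$, and
\begin{equation}\label{varkappa}
\kappa(s)=s|K|+\min\Big\{\int_P(|\nabla g|^2+sg^2):g\in H^1(P),\ g=1\text{ on }\partial P\Big\}.
\end{equation}
The outward normal derivative $j=\partial_nk_s\ge0$ has integral $\kappa(s)-s|K|$ over $\partial P$. For $s\le1$ we have $\kappa(s)\le C$ and $j\le C\kappa(s)$, where $C$ does not depend on $P$.
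\end{lemma}

\begin{proof}
Let $s\ge0$, and let $u$ be a bounded solution of $\Delta u=su$ in $P$ that is $C^1$ up to $\partial P$. Testing with $\zeta_n^2u$ from \eqref{cutoff} shows that $\int_P(|\nabla u|^2+su^2)<\infty$. Testing with $\zeta_ng$ then gives
\begin{equation}\label{green}
\int_P(\nabla u\cdot\nabla g+sug)=\int_{\partial P}g\,\partial_nu
\end{equation}
for every bounded $g$ with $\int_P(|\nabla g|^2+sg^2)<\infty$. For $u=k_s$, testing with $\zeta_n$ gives $\int_{\partial P}j=s\int_Pk_s$, and \eqref{green} gives \eqref{varkappa}. The test functions $\zeta_n$ in \eqref{varkappa} show that $\kappa(0+)=0$. A fixed smooth $\zeta$, supported in the collar and equal to $1$ near $\partial P$, shows that $\kappa\le C$.

With the Dirichlet Laplacian of $P$ we have $k_s=\zeta-(s-\Delta)^{-1}(s-\Delta)\zeta$, which is analytic for $s\notin(-\infty,0]$. Since $\bar k_s-\zeta\in H^1_0(P)$,
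\[
\kappa(s)-s|K|=\int_P(\nabla k_s\cdot\nabla\zeta+sk_s\zeta)=\int_P(|\nabla k_s|^2+s|k_s|^2).
\]
So $\kappa$ preserves the upper half-plane and is complete.

In the collar, $u=1-k_s$ is nonnegative, vanishes at $\rho=0$, and satisfies $0\le-\Delta u\le s$. Its average $\bar u(\rho)$ over circles satisfies $(\cosh\rho\;\bar u')'\le0$ and $\bar u'(0)\le\kappa(s)$. Thus the $L^1$ norm of $u$ on the collar is at most $C\kappa(s)$. The boundary gradient estimate gives $j\le C(\kappa(s)+s)\le C\kappa(s)$.
\end{proof}

Write $\kappa_z$ for the admittance of cell $z$. The mean admittance
\[
\psi(s)=\E\,\kappa_0(s)
\]
is a complete Bernstein function with $\psi(0+)=0$. Let $G(\lambda)=(\lambda-\Delta_{\Z^d})^{-1}(0,0)$ be the lattice Green function. As $\lambda\to0$, it is of order $\lambda^{-1/2}$, $\log(1/\lambda)$ or $1$ for $d=1$, $d=2$ or $d\ge3$. Our variance condition is
\begin{equation}\label{V}
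G(\psi(s))\Var\kappa_0(s)=o(\psi(s))\qquad\text{as }s\to0 .
\end{equation}
It holds trivially in every periodic medium.

A function $g$ on $M$, depending on the medium, is {\em stationary} if it is unchanged when the point and the medium are translated together. We put
\[
\av g=\E\int_{K_0\cup P_0}g,\qquad \bar g_z=\int_{K_z}\varphi g,\qquad \cE_s(g,h)=\av{\nabla g\cdot\nabla h+sgh}.
\]
Let $\cH_s$ be the space of bounded stationary functions $g\in H^1_{\rm loc}$ with $\cE_s(g,g)<\infty$.

Let $\Xi_l$ be the pair consisting of $B_{\tau_l}$ and the medium, taken modulo translations. The time-changed process $B_{\tau_l}$ is conservative and symmetric for the measure with density $\varphi$ \cite[Section 6.2]{FOT}. As usual for the environment seen from the particle \cite{DFGW,KV}, it follows that $\Xi$ is a stationary, reversible and ergodic Markov process. Moreover, for stationary $g$ with $\av{|g|}<\infty$,
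\begin{equation}\label{occ}
\E\int_0^{\tau_l}g(B_t)\,dt=l\av g,\qquad \frac1l\int_0^{\tau_l}g(B_t)\,dt\to\av g\ \text{ in $L^1$ as }l\to\infty .
\end{equation}
Indeed, the Green function of $\lambda\varphi-\Delta$ is symmetric and integrates to $1$ against $\lambda\varphi$. Hence $\E\int_0^\infty e^{-\lambda A_t}g(B_t)\,dt=\av g/\lambda$, which is the Laplace--Stieltjes transform of the first formula. The second is the ergodic theorem.

\begin{lemma}\label{resolvent}
Let $\lambda>0$ and $s\ge0$, and let $V$ be bounded, stationary and zero off the backbone. Then $u(p)=\E^M_p\int_0^\infty e^{-\lambda A_t-st}V(B_t)\,dt$ belongs to $\cH_s$, solves $(\lambda\varphi+s-\Delta)u=V$, and satisfies
\begin{equation}\label{weak}
\cE_s(u,g)+\lambda\av{\varphi ug}=\av{Vg},\qquad g\in\cH_s .
\end{equation}
\end{lemma}

\begin{proof}
We have $|u|\le|K|\,\|V\|_\infty/\lambda$. By the Feynman--Kac formula and elliptic regularity, $u$ solves the equation and lies in $W^{2,p}_{\rm loc}$ for all finite $p$. Its gradient is uniformly bounded on the backbone. By \eqref{green}, its energy in $P_0$ is uniformly bounded too. Integrate by parts in $K_0$ and use \eqref{green} in $P_0$. The terms on $c_0$ cancel, and the terms on the other boundary curves of $K_0$ cancel in expectation.
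\end{proof}

The diffusion matrix of the medium is defined by
\[
\xi\cdot a\xi=\inf_{g\in\cH_0}\av{|\nabla(\xi\cdot X+g)|^2},
\]
and from now on $L=\sum a_{ij}\partial_i\partial_j$. For $F=\xi\cdot X+g$ we have $\E(\bar F_{e_i}-\bar F_0)=\xi_i$. By the Poincar\'e inequality on two adjacent cells, $a$ is positive definite.

\begin{lemma}\label{position}
As $R\to\infty$, the processes $Z(R^2\,\cdot)/R$ are tight in $C([0,\infty),\rd)$, and
\[
\E\big[e^{i\xi\cdot(Z(R^2l)-Z(0))/R}\,\big|\,\cF_0\big]\to e^{-l\,\xi\cdot a\xi}\quad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Put $I_l=\int_0^{\tau_l}\Delta X(B_t)\,dt$. Then $Z(l)-Z(0)-I_l$ is a continuous martingale with bracket at most $Cl$, so its $L^4$ norm is at most $C\sqrt l$. By time reversal, $Z(0)-Z(l)-I_l$ has the same law; this device is from \cite{LZ}. Hence $\E|Z(l)-Z(0)|^4\le Cl^2$. Stationarity of the increments and Kolmogorov's criterion give tightness.

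Let $\chi^i_\lambda$ be the function of Lemma \ref{resolvent} for $s=0$ and $V=\Delta X^i$. By \eqref{weak}, it minimizes $\av{|\nabla(X^i+g)|^2}+\lambda\av{\varphi g^2}$ over $\cH_0$. As $\lambda\downarrow0$, the minimum decreases to $a_{ii}$. Consequently $\lambda\av{\varphi|\chi_\lambda|^2}\to0$, and $\nabla(X^i+\chi^i_\lambda)$ converges in mean square to the element $\eta_i$ of least norm in the closure of $\nabla X^i+\nabla\cH_0$. Also $a_{ij}=\av{\eta_i\cdot\eta_j}$.

Take $\lambda=R^{-2}$. By It\^o's formula,
\[
N_t=(X+\chi_\lambda)(B_t)-(X+\chi_\lambda)(B_0)-\lambda\int_0^t(\varphi\chi_\lambda)(B_r)\,dr
\]
is a continuous local martingale. At time $\tau_{R^2l}$, stationarity bounds the $L^2$ norm of the terms containing $\chi_\lambda$ by $(2+l)\av{\varphi|\chi_\lambda|^2}^{1/2}=o(R)$. By \eqref{occ}, $R^{-2}[N^i,N^j]\to2la_{ij}$ in $L^1$ at that time. The claim follows from the martingale $\exp(i\xi\cdot N/R+[\xi\cdot N]/(2R^2))$, stopped when $[\xi\cdot N]$ reaches $R^2(2l\,\xi\cdot a\xi+1)$.
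\end{proof}

For $R\ge1$ and $s>0$, put $\lambda=R^{-2}$ and let $w$ be the function of Lemma \ref{resolvent} with $V=\lambda\varphi$. Since $\tau_l\ge|K|l$, we have $0<w\le\lambda/(\lambda+s|K|)$ on the backbone, and $w\le1$ everywhere. The {\em symbol of the medium at scale $R$} is defined by
\begin{equation}\label{psiR}
\av{\varphi w}=\frac1{1+R^2\psi_R(s)} .
\end{equation}
By \eqref{weak}, $\av{\varphi w}=\lambda\av{\varphi\,(s+\lambda\varphi-\Delta)^{-1}\varphi}$, where $\lambda\varphi-\Delta$ is a nonnegative self-adjoint operator on the stationary functions with $\av{g^2}<\infty$. This is a Stieltjes function of $s$. Hence $\psi_R$ is a complete Bernstein function, and $\psi_R(s)\ge|K|s$. The next lemma shows that the clock is self-averaging.

\begin{lemma}\label{clock}
Suppose that $d\ge3$ or that \eqref{V} holds. Let $R_n\to\infty$ and $s_n\to0$, with $R_n^2\psi_{R_n}(s_n)\to\Psi\in[0,\infty]$. Then, for every $l>0$,
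\[
\E\big[\exp(-s_n\tau_{R_n^2l})\,\big|\,\cF_0\big]\to e^{-l\Psi}\quad\text{in }L^1 .
\]
Under \eqref{V}, for any $R_n\to\infty$ and $s_n\to0$, the sequences $R_n^2\psi_{R_n}(s_n)$ and $R_n^2\psi(s_n)$ have the same limit in $[0,\infty]$ whenever one of them converges.
\end{lemma}

\begin{proof}
We take $s,\lambda\le1$ throughout.

\step1 It is enough to prove that
\begin{equation}\label{conc}
\av{\varphi w^2}-\av{\varphi w}^2\to0\qquad\text{as }s,\lambda\to0 .
\end{equation}
Indeed, the operators $Q_lF=\E[e^{-s\tau_l}F(\Xi_l)\mid\Xi_0]$ form a contraction semigroup on the $L^2$ space of the law of $\Xi_0$. Its resolvent is symmetric, by \eqref{weak}. Let $\varrho$ be the spectral measure of the constant $1$, normalized so that $\E\,Q_{R^2l}1=\int e^{-ly}\varrho(dy)$. On the backbone $w=\int_0^\infty e^{-l}Q_{R^2l}1\,dl$, so $\av{\varphi w^m}=\int(1+y)^{-m}\varrho(dy)$ for $m=1,2$. By \eqref{psiR} and \eqref{conc}, $\varrho$ converges to the point mass at $\Psi$. The spectral theorem then gives $Q_{R^2l}1\to e^{-l\Psi}$ in $L^2$.

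\step2 Assume \eqref{V}, and write $\psi=\psi(s)$. Let $k\in\cH_s$ equal $1$ on the backbone and $k_s$ in each pore. By \eqref{green}, Lemma \ref{admit}, and the trace and Poincar\'e inequalities,
\begin{equation}\label{flux}
\Big|\int_{K_0\cup P_0}(\nabla k\cdot\nabla g+skg)-\kappa_0\bar g_0\Big|
=\Big|\int_{c_0}j\,(g-\bar g_0)\Big|\le C\kappa_0\|\nabla g\|_{L^2(K_0)}
\end{equation}
for $g\in\cH_s$. Put $\|g\|^2=\cE_s(g,g)+\lambda\av{\varphi g^2}$. The stationary lattice field $J=(\lambda-\Delta_{\Z^d})^{-1}(\kappa-\psi)$ has energy
\[
\lambda\E J_0^2+\sum_i\E(J_{e_i}-J_0)^2=\E[(\kappa_0-\psi)J_0]=G(\lambda)\Var\kappa_0 ,
\]
by independence. Summation by parts and the Poincar\'e inequality give
\[
|\E[(\kappa_0-\psi)\bar g_0]|\le C\,(G(\lambda)\Var\kappa_0)^{1/2}\|g\| .
\]
Since $G(\lambda)$ is bounded below, this and \eqref{flux} yield
\[
|\cE_s(k,g)-\psi\av{\varphi g}|\le C\,(\psi^2+G(\lambda)\Var\kappa_0)^{1/2}\|g\| .
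\]
Now take $c=\lambda/(\lambda+\psi)$ and $g=w-ck$. By \eqref{weak}, $\|g\|^2=c\,(\psi\av{\varphi g}-\cE_s(k,g))$. Therefore
\[
\av{\varphi(w-c)^2}\le\frac{C\lambda}{(\lambda+\psi)^2}\big(\psi^2+G(\lambda)\Var\kappa_0\big)
\le C\Big(\psi+\frac{G(\psi)\Var\kappa_0}{\psi}\Big).
\]
The last step uses that $G(\lambda)$ decreases and $\lambda G(\lambda)$ increases. This proves \eqref{conc}. Since $c=1/(1+R^2\psi)$, it also proves the last assertion of the lemma.

\step3 Assume only $d\ge3$. We show that the left side of \eqref{conc} is at most $C\lambda^{1/5}$. Bounding a variance through the Green function follows an idea from stochastic homogenization; see \cite{GO}. If $s>\sqrt\lambda$, then $\av{\varphi w^2}\le C\sqrt\lambda$, so let $s\le\sqrt\lambda$.

Let $H_y=(\lambda\varphi+s-\Delta)^{-1}(\varphi1_{K_y})\in H^1(M)$ and $\Gamma(y,z)=\int_{K_z}\varphi H_y$. Then $\Gamma$ is positive and symmetric, $w=\lambda\sum_yH_y$, and $\sum_y\Gamma(y,z)\le1/\lambda$. Also $\int|\nabla H_y|^2\le\Gamma(y,y)$. The Poincar\'e inequality on cells and the Sobolev inequality on $\Z^d$ give $\|\Gamma(y,\cdot)\|_{\ell^6}^2\le C\Gamma(y,y)$. Hence $\Gamma(y,y)\le\|\Gamma(y,\cdot)\|_{\ell^6}\le C$, and H\"older's inequality gives
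\begin{equation}\label{l2}
\sum_z\Gamma(y,z)^2\le C\lambda^{-4/5}.
\end{equation}
Write $\|u\|_z=\sup_{c_z}(|u|+|\nabla u|)$ and $e_z(w)=\int_{K_z\cup P_z}(|\nabla w|^2+sw^2)$. The Harnack inequality and the gradient estimate in the interior of $K_z\cup P_z^0$ give
\begin{equation}\label{local}
\|H_y\|_z\le C\,\Gamma(y,z),\qquad \|w-\bar w_z\|_z^2\le C\,(e_z(w)+\lambda).
\end{equation}
For $y=z$, the first bound uses that $\Gamma(z,z)$ is bounded below. The second uses $|\Delta w|\le C\sqrt\lambda$. Moreover, \eqref{flux} and the Cauchy--Schwarz inequality give $\kappa_z\bar w_z\le Ce_z(w)^{1/2}$.

Replace $P_z$ by an independent copy, and mark the new objects with primes. Green's identity on $M\setminus P_z$, with the normal $n$ pointing into the pore, gives
\begin{equation}\label{resample}
\Gamma(y,x)-\Gamma'(y,x)=\int_{c_z}(H'_x\,\partial_nH_y-H_y\,\partial_nH'_x).
\end{equation}
Taking $x=z$ and using \eqref{local}, we find $\Gamma'(y,z)\le C\Gamma(y,z)$ for all $y$. By symmetry the reverse bound holds too. In particular $\bar w_z\le C\bar w'_z$.

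Next take $x=0$ in \eqref{resample}, multiply by $\lambda$ and sum over $y$:
\[
\bar w_0-\bar w'_0=\int_{c_z}\big(H'_0\,\partial_nw-(w-\bar w_z)\,\partial_nH'_0\big)-\bar w_z\int_{c_z}\partial_nH'_0 .
\]
By \eqref{green} in $P'_z$, the last integral has absolute value $\int_{c_z}j'H'_0\le C\kappa'_z\Gamma'(0,z)$. Combining these bounds,
\[
|\bar w_0-\bar w'_0|^2\le C\,\Gamma(0,z)^2(e_z(w)+\lambda)+C\,\Gamma'(0,z)^2e_z(w').
\]
By \eqref{weak}, $\E e_0(w)=\cE_s(w,w)\le\lambda$. The Efron--Stein inequality, stationarity and \eqref{l2} now give
\[
\Var\bar w_0\le C\sum_z\E\big[\Gamma(0,z)^2(e_z(w)+\lambda)\big]
=C\,\E\Big[(e_0(w)+\lambda)\sum_z\Gamma(z,0)^2\Big]\le C\lambda^{1/5}.
\]
Finally, $\E\int_{K_0}\varphi(w-\bar w_0)^2\le C\lambda$ by the Poincar\'e inequality. This proves \eqref{conc}.
\end{proof}

\section{Cauchy problems for the geodesic flow}\label{sec4}

We first identify the limit process and its range, which determines whether the particle has been absorbed. Convergence in law {\em for a frozen medium} means that $\E^M$ of every bounded continuous test function converges in $L^1$ to the stated deterministic limit. Compact sets carry the Hausdorff metric.

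\begin{theorem}\label{process}
Suppose that $d\ge3$ or that \eqref{V} holds. Let $R_n,t_n\to\infty$, and assume that
\[
R_n^2\,\psi_{R_n}(\theta/t_n)\to\Psi(\theta)\in(0,\infty)\qquad\text{for all }\theta>0 .
\]
Under \eqref{V}, $\psi_{R_n}$ may be replaced here by $\psi$. Let $E$ be the inverse subordinator for $\Psi$, independent of $Y$. Then, for a frozen medium,
\[
\Big(\frac{X(\gamma_{t_nt})}{R_n},\ \frac{X(\gamma[0,t_nt])}{R_n}\Big)\Rightarrow\big(Y(E_t),\ Y[0,E_t]\big),\qquad t>0,
\]
in the sense of finite-dimensional distributions. If $\Psi$ is unbounded, the first component converges in $C([0,\infty),\rd)$.
\end{theorem}

\begin{proof}
It suffices to prove convergence in law under every sequence of probability measures whose densities with respect to $\PP$ are uniformly bounded functions of the medium. To see this, use densities proportional to $1$ and to $2+S_n$, where $S_n$ is the sign of the difference to be estimated. We work under such a sequence. Put $Y_n(l)=Z(R_n^2l)/R_n$ and $W_n(l)=\tau_{R_n^2l}/t_n$, and let $\mathcal G_l$ be the $\sigma$-field $\cF$ at time $\tau_{R_n^2l}$.

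\step1 The position and the clock are asymptotically independent. Fix $l'<l$, $\xi\in\rd$ and $\theta\ge0$, with the convention $\Psi(0)=0$. Divide $[l',l]$ into $m$ equal parts by points $l_k$, and put
\[
\alpha_k=e^{i\xi\cdot(Y_n(l_k)-Y_n(l'))+(l_k-l')\xi\cdot a\xi},\qquad
\beta_k=e^{-\theta(W_n(l_k)-W_n(l'))+(l_k-l')\Psi(\theta)} .
\]
These variables are bounded. By Lemmas \ref{position} and \ref{clock}, the Markov property and stationarity, the conditional means of $\alpha_k-\alpha_{k-1}$ and $\beta_k-\beta_{k-1}$ given $\mathcal G_{l_{k-1}}$ tend to $0$ in $L^1$. Hence
\[
\E[\alpha_m\beta_m-1\mid\mathcal G_{l'}]=\E\Big[\sum_k(\alpha_k-\alpha_{k-1})(\beta_k-\beta_{k-1})\,\Big|\,\mathcal G_{l'}\Big]+o(1)\quad\text{in }L^1 .
\]
Since $W_n$ is increasing, $\sum_k|\beta_k-\beta_{k-1}|$ is bounded independently of $m$ and $n$. By tightness of $Y_n$, $\limsup_n\E\max_k|\alpha_k-\alpha_{k-1}|\to0$ as $m\to\infty$. The left side does not depend on $m$, so it tends to $0$ in $L^1$.

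Successive conditioning now gives $(Y_n,W_n)\Rightarrow(Y,W)$ with $Y$ and $W$ independent. Here $Y_n$ converges in $C([0,\infty),\rd)$, and $W_n$ converges in finite-dimensional distributions on $[0,\infty]$.

\step2 We invert the clock. We have $\{A_{t_nt}>R_n^2l\}=\{W_n(l)<t\}$. As a limit of complete Bernstein functions, $\Psi$ is complete, so $U(\{t\})=0$ for $t>0$. Thus, for almost every $l$, we have $\PP(W_l=t)=0$ and $\{E_t>l\}=\{W_l<t\}$ almost surely. It follows that $A_{t_nt}/R_n^2\Rightarrow E_t$, jointly with $Y_n$ and jointly for finitely many $t>0$.

\step3 We return to the geodesic. As $\delta\to0$,
\[
\E[E_{(1+\delta)t}-E_{(1-\delta)t}]=U\big((1-\delta)t,(1+\delta)t\big]\to0 .
\]
By \eqref{c3}, the conclusion of Step 2 therefore holds also for $\Lambda_n(t)=\Lambda(t_nt)/R_n^2$. In particular $\Lambda_n(t)$ is tight, so the errors in \eqref{c1} and \eqref{c2} are of order $\log R_n$. Hence the pair in the statement differs from $(Y_n(\Lambda_n(t)),Y_n[0,\Lambda_n(t)])$ by $o(1)$ in probability, locally uniformly in $t$. This proves the first assertion.

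If $\Psi$ is unbounded, then $E$ is continuous and $E_0=0$. The monotone processes $\Lambda_n$ then converge locally uniformly, and the second assertion follows.
\end{proof}

Now start the geodesic from the Liouville distribution over the cell $K_{\lfloor Rx\rfloor}$, and absorb it when its position leaves $RD$. For a frozen medium, define
\[
u_R(t,x)=\E^M\big[f(X(\gamma_t)/R)\,;\ X(\gamma[0,t])\subset RD\big],\qquad x\in D .
\]

\begin{theorem}\label{cauchy}
Suppose that $d\ge3$ or that \eqref{V} holds. Let $v_R$ be the solution of
\begin{equation}\label{scaled}
\psi_R(\partial_t)v=R^{-2}Lv\ \text{ in }D,\qquad v=0\ \text{ on }\partial D,\qquad v(0,\cdot)=f .
\end{equation}
Then
\begin{equation}\label{uniform}
\lim_{R\to\infty}\ \sup_{t\ge0,\ x\in D}\E\,|u_R(t,x)-v_R(t,x)|=0 .
\end{equation}
Under \eqref{V}, the same holds with $\psi_R$ replaced by the mean admittance $\psi$, or by any Bernstein function $\psi_0$ with $\psi_0(s)/\psi(s)\to1$ as $s\to0$.
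\end{theorem}

\begin{proof}
Take $R_n\to\infty$, $t_n\ge0$ and $x_n\to x\in\bar D$. It is enough to show that, along a subsequence, $u_{R_n}(t_n,x_n)$ and $v_{R_n}(t_n,x_n)$ have the same limit, the first in $L^1$. By stationarity we may start the geodesic over $K_0$ and add $\lfloor R_nx_n\rfloor$ to its position. Extend $f$ by zero outside $D$. Note that $T_D(l)f(x)$ is jointly continuous, and tends to $0$ uniformly as $l\to\infty$.

If $t_n$ is bounded, both limits equal $f(x)$. Indeed $X$ is Lipschitz, and the inverse subordinator for \eqref{scaled} has mean $O(R_n^{-2})$ at time $t_n$, because $U[0,t]\le e/\Psi(1/t)$ for any symbol $\Psi$.

So let $t_n\to\infty$. Put $\Psi_n(\theta)=R_n^2\psi_{R_n}(\theta/t_n)$, or $R_n^2\psi_0(\theta/t_n)$ in the second assertion. Then $v_{R_n}(t_n,x_n)=\E[T_D(E^n_1)f(x_n)]$, where $E^n$ is the inverse subordinator for $\Psi_n$. These functions are concave and increasing. Along a subsequence they converge pointwise to a limit $\Psi$ that is finite and positive, identically $\infty$, or identically $0$. By Lemma \ref{clock}, $R_n^2\psi_{R_n}(\theta/t_n)$ has the same limit.

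Suppose $0<\Psi<\infty$. Step 2 above, applied to the subordinators for $\Psi_n$, gives $E^n_1\Rightarrow E_1$. Thus $v_{R_n}(t_n,x_n)\to\E[T_D(E_1)f(x)]$. The function $(y,S)\mapsto f(y)1_{\{S\subset D\}}$ is continuous at points where $S\subset D$, $S\not\subset\bar D$ or $f(y)=0$. By the cone condition, $x+Y$ leaves $D$ and $\bar D$ at the same time. So this function is almost surely continuous at $(x+Y(E_1),x+Y[0,E_1])$. Theorem \ref{process} gives the same limit for $u_{R_n}(t_n,x_n)$.

Suppose $\Psi\equiv\infty$. Then $E^n_1\to0$ in probability. By Lemma \ref{clock} and \eqref{c3}, $\Lambda(t_n)/R_n^2\to0$ in probability as well. By Lemma \ref{position} and \eqref{c1}, the rescaled path of the geodesic shrinks to $x$. Both limits equal $f(x)$.

Suppose $\Psi\equiv0$. Then $E^n_1$ and $\Lambda(t_n)/R_n^2$ tend to $\infty$ in probability. For each fixed $l$, \eqref{c2} shows that, with probability tending to one, $X(\gamma[0,t_n])/R_n$ comes within $o(1)$ of every point of $Y_n[0,l]$. By Lemma \ref{position}, $Y_n\Rightarrow Y$. Letting $l\to\infty$, we see that the survival probability tends to $0$. Both limits equal $0$.
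\end{proof}

\begin{remark}
As $s\to0$, $\psi(s)/s$ increases to $|K|+\E|P_0|$. Suppose this is finite and $d\ge3$. Then \eqref{V} holds by dominated convergence, and Theorem \ref{cauchy} gives the heat equation with matrix $a/(|K|+\E|P_0|)$. So in these dimensions memory requires pores of infinite mean area. It does not require any loss of hyperbolicity, since the curvature is $-1$ everywhere.
\end{remark}

The next theorem produces a medium with a prescribed symbol. Its proof treats thin necks as resistors, as in the study of small eigenvalues \cite{Burger}.

\begin{theorem}\label{realize}
Let $\psi_0$ be a complete Bernstein function with $\psi_0(0+)=0$ and $\psi_0'(0+)=\infty$. For every $d\ge1$ there is a medium with compact pores that satisfies \eqref{V} and $\psi(s)/\psi_0(s)\to1$ as $s\to0$.
\end{theorem}

\begin{proof}
\step1 We construct a pore with given resistance and area. A simple closed geodesic of length $\varepsilon<1$ has an embedded collar $|\rho|\le\rho_\varepsilon$, where $\varepsilon\cosh\rho_\varepsilon=1$, with metric $d\rho^2+\varepsilon^2\cosh^2\!\rho\,d\alpha^2$. We call it a neck. Its boundary circles have length $1$, its area is at most $2$, and its resistance is
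\[
r=\int_{-\rho_\varepsilon}^{\rho_\varepsilon}\frac{d\rho}{\varepsilon\cosh\rho}=\frac2\varepsilon\arccos\varepsilon .
\]
This means that the least Dirichlet integral of a function whose two boundary means differ by $1$ is $1/r$. Every $r>0$ is attained.

Let $S(1)$ be a one-holed torus with boundary length $1$. For $n\ge2$, let $S(n)$ be a pair of pants with boundary lengths $(1,1,1)$, with $S(\lfloor n/2\rfloor)$ and $S(\lceil n/2\rceil)$ attached. Its area is $2\pi(2n-1)$.

Given integers $r,n\ge1$, glue two pairs of pants with boundary lengths $(\varepsilon,1,1)$ along their $\varepsilon$-geodesics, with $\varepsilon$ chosen so that the neck has resistance $r$. Close one free boundary of the first with $S(1)$, and let the other be $\partial P$. Attach a copy of $S(n)$ to each free boundary of the second. The resulting pore $P(r,n)$ consists of an entrance of bounded area, the neck, and a room of area $m=8\pi n+O(1)$. We claim that, for all $s>0$,
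\begin{equation}\label{rc}
\frac1{r+C+1/(sm)}\le\kappa(s)\le Cs+\frac1{r+1/(sm)} .
\end{equation}

For the upper bound, use in \eqref{varkappa} a function that equals $1$ on the entrance, is constant on the room, and is harmonic on the neck. Then optimize the constant.

For the lower bound, cut the entrance and the room into their pants and tori. These pieces are uniformly bi-Lipschitz to finitely many models. Indeed, as $\varepsilon\to0$, the pants without the half-neck converge to pants with a cusp cut off at a horocycle of length $1$ \cite[Chapters 3 and 4]{Buser}. So the mean of a function $g$ over a piece $S$ differs from its mean over any boundary circle of $S$ by at most $C\|\nabla g\|_{L^2(S)}$.

The pieces of the room form a binary tree, rooted at the piece next to the neck. Let $p(S)$ be the fraction of the area of the room that lies in $S$ and its descendants. In generation $i$ there are at most $2^i$ pieces, each with $p(S)\le C2^{-i}$. Hence $\sum_Sp(S)^2\le C$. Telescoping along the tree, the mean $g_*$ of $g$ over the room differs from its mean over the adjacent end of the neck by at most
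\[
C\sum_Sp(S)\|\nabla g\|_{L^2(S)}\le C\|\nabla g\|_{L^2({\rm room})} .
\]
If $g=1$ on $\partial P$, it follows that $(1-g_*)^2\le(r+C)\int_P|\nabla g|^2$. Also $\int_Pg^2\ge mg_*^2$. Minimizing over $g_*$ proves \eqref{rc}.

\step2 We mix these pores. Let $\sigma$ be the measure of $\psi_0$ in \eqref{cbf}, and put
\[
r(y)=\psi_0(y)^{-3/4},\qquad m(y)=\frac1{y\,r(y)} .
\]
Both tend to $\infty$ as $y\to0$, since $\psi_0(y)\ge cy$ near $0$. Because $\sigma(0,y]\le2\psi_0(y)$, the set where $2^{-i-1}<\psi_0\le2^{-i}$ has $\sigma$-measure at most $2^{1-i}$. So $r$ is $\sigma$-integrable near $0$, and we can choose a small $y_0$ with $\int_{(0,y_0]}r\,d\sigma\le1$. With probability $r(y)\,\sigma(dy)$, $y\le y_0$, use the pore $P(\lceil r(y)\rceil,\lceil m(y)/8\pi\rceil)$. With the remaining probability use $S(1)$, whose admittance is $O(s)$.

By \eqref{rc}, the pore with label $y$ has admittance
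\[
\kappa(s)=O(s)+\frac{1+o(1)}{r(y)}\cdot\frac s{s+y},
\]
where $o(1)$ is bounded and tends to $0$ as $y\to0$, uniformly in $s$. For each $\delta>0$, the range $y>\delta$ contributes $O(s)=o(\psi_0(s))$ both to $\psi(s)$ and to $\psi_0(s)$. Integrating over $y$ therefore gives $\psi(s)/\psi_0(s)\to1$.

By concavity, $\psi_0(y)\le\psi_0(s)(1+y/s)$. Hence $\kappa_0(s)\le C\psi(s)^{3/4}$ almost surely for small $s$, and $\Var\kappa_0(s)\le C\psi(s)^{7/4}$. Since $G(\lambda)\le C\lambda^{-1/2}$ for $\lambda\le1$ in every dimension, \eqref{V} holds.
\end{proof}

\begin{corollary}\label{distributed}
Let $\nu$ be a nonzero finite measure on $(0,1)$, and let $d\ge1$. There is a medium with compact pores for which \eqref{uniform} holds, where $v_R$ solves the distributed-order problem $\D^{(\nu)}v=R^{-2}Lv$ in $D$ with Dirichlet boundary conditions and initial value $f$.

If $\nu=\delta_\beta$, then $n^{-\beta/2}X(\gamma_{nt})\Rightarrow Y(E_t)$ in $C([0,\infty),\rd)$, with $E$ the inverse $\beta$-stable subordinator. If $\nu$ is Lebesgue measure, then $X(\gamma_n)/\sqrt{\log n}\Rightarrow Y(\zeta)$, with $\zeta$ an independent standard exponential variable. Both limits hold for a frozen medium.
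\end{corollary}

\begin{proof}
Apply Theorems \ref{realize}, \ref{cauchy} and \ref{process} to $\psi_0(s)=\int s^\beta\nu(d\beta)$. In the last case $\psi_0(s)=(s-1)/\log s$, and the choice $t_n=n$, $R_n^2=\log n$ gives $\Psi\equiv1$.
\end{proof}

\section{Extensions and open questions}\label{sec5}

In Corollary \ref{distributed}, the smallest orders in $\nu$ dominate at large scales. We now show that the full distributed-order equation, with all its orders, is also an exact scaling limit, and we determine all such limits. Call a nonzero Bernstein function $\Psi$ a {\em macroscopic law} of a medium if there are $R_n\to\infty$ and $t_n>0$ such that $u_{R_n}(t_nt,x)$ converges in probability to the solution $v(t,x)$ of \eqref{problem}, for all $D$, $f$, $t>0$ and $x\in D$.

\begin{theorem}\label{classify}
If $d\ge3$ or \eqref{V} holds, then the medium has a macroscopic law, and every macroscopic law is a complete Bernstein function. Conversely, for each $d\ge1$ there is a single medium with compact pores, satisfying \eqref{V}, of which every nonzero complete Bernstein function is a macroscopic law.
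\end{theorem}

\begin{proof}
Since $\psi_R(0+)=0$ and $\psi_R(s)\ge|K|s$, we can choose $t_n\to\infty$ with $R_n^2\psi_{R_n}(1/t_n)=1$. By concavity, Theorem \ref{process} applies along a subsequence. The proof of Theorem \ref{cauchy} then shows that the limit is a macroscopic law.

Let $\Psi$ be any macroscopic law, and put $\Psi_n(\theta)=R_n^2\psi_{R_n}(\theta/t_n)$. Take for $D$ a ball, and for $f$ the principal Dirichlet eigenfunction of $-L$, with eigenvalue $\mu$. By Theorem \ref{cauchy}, $v_{R_n}(t_nt,x)\to v(t,x)$ boundedly. Laplace transforms in $t$ give $\Psi_n/(\Psi_n+\mu)\to\Psi/(\Psi+\mu)$. Hence $\Psi=\lim\Psi_n$ is complete.

For the converse we imitate Doeblin's construction of universal laws \cite[Section XVII.9]{Feller}. Let $\Phi_k$ run through all nonempty finite sums $\sum_ic_i\theta/(\theta+y_i)$ with positive rational $c_i$ and $y_i$, each repeated infinitely often. By \eqref{cbf}, every complete Bernstein function is the pointwise limit of a subsequence. We have $\Phi_k(\theta)\le C_k\min(1,\theta)$. Choose $R_k\uparrow\infty$ and then $t_k\uparrow\infty$ so fast that
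\[
R_k^2\sum_{j>k}\frac{C_j}{R_j^2}\le\frac1k,\qquad
\frac{R_k^2}{t_k}\sum_{j<k}\frac{C_jt_j}{R_j^2}\le\frac1k,\qquad
\frac{t_k\Phi_k'(0)}{R_k^2}\ge k .
\]
Then $\psi_0(s)=\sum_kR_k^{-2}\Phi_k(t_ks)$ satisfies the hypotheses of Theorem \ref{realize}, and
\[
0\le R_k^2\psi_0(\theta/t_k)-\Phi_k(\theta)\le(1+\theta)/k .
\]
Take the medium given by that theorem. If $\Phi_k\to\Psi$ along a subsequence, the inverse subordinators for $R_k^2\psi_0(\cdot/t_k)$ converge in law at each $t>0$ to the one for $\Psi$. Theorem \ref{cauchy} shows that $\Psi$ is a macroscopic law.
\end{proof}

Thus every distributed-order derivative is a macroscopic law. The symbol $1-e^{-s}$ of a deterministic waiting time is not, although it is admissible for continuous time random walks. The restriction comes from the reversibility of the Brownian motion hidden in the geodesic flow.

We end with related work and some open problems. The formula $\psi=\E\kappa_0$ is a mechanical counterpart of the multirate mass transfer model of hydrology \cite{HG}. For a periodic medium with a regularly varying symbol, the limit theorem for $B$ is a case of the theory of null recurrent Markov processes \cite{HL}. Theorem \ref{process} is a deterministic analogue of \cite{BAC,BC}, but our convergence is in probability over the medium. We have not proved almost sure convergence.

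For $d=1$ one should expect some condition like \eqref{V} to be necessary, since one-dimensional trap models have limits that remain random \cite{FIN}. For $d=2$ we do not know whether \eqref{V} can be dropped. The Sobolev inequality in Step 3 of Lemma \ref{clock} is not available there.

Constant curvature enters through Lemma \ref{coupling}, where the Brownian exit direction must have the Liouville distribution. The corresponding theorems in variable curvature, or for a Euclidean Lorentz gas with random dead ends, would need a substitute for this fact; see \cite{AL,LT} for other approaches to deterministic motion in random media. It would be interesting to know whether such systems can produce kernels that are not completely monotone. Finally, pores that connect distant cells should lead to the jump generators discussed at the end of \cite{MNV}. We leave the derivation of those equations open.

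\end{document}
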